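\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sob}{\mathrm{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf On the lack of a basis of eigenvectors for the
forward-backward heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the periodic operator $Lh=\ep(\sin\theta\,h')'+h'$, which
arises in a model of a viscous film in a rotating cylinder. Chugunova,
Karabash and Pyatkov proved that for $0<\ep<2$ its eigenvectors do not
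form a Riesz basis in $\LL^2(-\pi,\pi)$. We give a short proof that uses
only an integrating factor and the Cauchy--Schwarz inequality. It needs
no information on the location of the eigenvalues and no parabolic
regularity theory. A refinement of the argument excludes Schauder bases
as well.
\end{abstract}

\section{Introduction}

A thin layer of viscous liquid carried along the wall of a rotating
horizontal cylinder was studied by Benilov, O'Brien and Sazonov
\cite{BOS}. In the absence of surface tension they obtained, for small
disturbances of the layer, the forward-backward heat equation
$h_t+Lh=0$, where
\begin{equation}\label{e L}
Lh=\ep\,(\sin\theta\,h')'+h',\qquad \theta\in(-\pi,\pi),\qquad
h(-\pi)=h(\pi),\qquad \ep>0.
\end{equation}
They found explosive disturbances although all the computed modes were
neutrally stable. This raises the question of whether a disturbance can
be expanded in these modes.

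For $0<\ep<2$, Davies \cite{D07} proved that the spectrum of $L$ is
discrete. His computations, and those of Chugunova and Pelinovsky
\cite{CP}, indicated that the eigenvectors are not a basis. The
eigenvalues were shown to be pure imaginary by Weir \cite{Weir} (for
$1/\ep\notin\mathbb Z$), and a wider class of coefficients was treated
by Boulton, Levitin and Marletta \cite{BLM}.

The failure of the Riesz basis property for $0<\ep<2$ is the main theorem
of Chugunova, Karabash and Pyatkov \cite[Theorem 5.1]{CKP}. Their proof
has two parts. First, the eigenvectors are continued into the unit disc,
where Hardy space estimates and singular Sturm--Liouville theory show that
the eigenvalues are imaginary. A Riesz basis would then make the
Cauchy problem well posed. Second, this is ruled out by interior
regularity theorems for parabolic equations. Boulton, Marletta and Rule
\cite{BMR} extended the theorem to more general coefficients along the
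same lines. More recently, Boulton and Marletta \cite{BM} obtained
exponential lower bounds for the resolvent of a related operator, whose
leading coefficient does not vanish at the endpoints, by means of Bessel
functions and transformation operators.

The goal of this paper is to prove the theorem of \cite{CKP} without
either of the two parts. We show that, whatever the eigenvalue, the value
$u(0)$ of an eigenvector $u$ is dominated by its inner products with two
fixed functions. For a Riesz basis $\{u_n\}$ this gives
$\sum|u_n(0)|^2<\infty$, so that evaluation at $\theta=0$ would be
bounded in the $\LL^2$-norm, which is impossible. The whole proof consists
of two lemmas (Section \ref{s DE}), Proposition \ref{p eval} and Theorem
\ref{t main}. Section \ref{s cond}, which is not needed for it, shows that
the eigenvectors are not even a conditional basis.

The integrating factor and the reflection used below are standard for
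this equation \cite{CKP,BLM}, and Lemma \ref{l apriori} is a variant of
the boundedness of the Green's function \cite{BMR}; we include the short
proofs. That the eigenvectors concentrate away from $\theta=0$ was noticed
in the numerical results of \cite{BOS} by Davies \cite{D07}, who proposed it
as the reason for the absence of a basis. The growth of the solution that
is regular at $0$ is also the basis of \cite{BM}. What we add is the
inequality of Lemma \ref{l key} and its use through evaluation at $0$.

\textbf{Notations:} $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product
and the norm of $\LL^2=\LL^2(-\pi,\pi)$, and $\one$ is the constant
function $1$. Elements of the Sobolev space $\Sob_2^1=\Sob_2^1(-\pi,\pi)$
are taken to be absolutely continuous on $[-\pi,\pi]$. A system is
\emph{complete} if its linear span is dense in $\LL^2$. A \emph{Riesz basis}
is the image of an orthonormal basis under a bounded operator with a bounded
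inverse.

\section{Analysis of the differential equation}\label{s DE}

Fix $\ep>0$. As in \cite{CKP}, the operator \eqref{e L} is defined on
\[
\dom(L)=\{h\in\Sob_2^1:\ h(-\pi)=h(\pi),\ \ \sin\theta\,h'\in\Sob_2^1\}.
\]
For $h\in\dom(L)$ the continuous function $\sin\theta\,h'$ vanishes at
$\pm\pi$, since otherwise $h'$ would not be integrable. Integration of
\eqref{e L} therefore gives $Lh\perp\one$. The reflection
$(Rh)(\theta)=h(-\theta)$ preserves $\dom(L)$, and $LR=-RL$.

For $0<\theta<\pi$ put
\[
w(\theta)=\Big(\tan\frac\theta2\Big)^{1/\ep},\qquad
r(\theta)=\frac1{\ep\,w(\theta)\sin\theta}.
\]
Then $\ep\sin\theta\,w'=w$, and hence $r=-(1/w)'$ and
$(\ep w\sin\theta\,h')'=w\,Lh$. Since $w(0+)=0$ and $\sin\theta\,h'$ is
bounded, we obtain
\begin{equation}\label{e basic}
h'(\theta)=r(\theta)\int_0^\theta w\,Lh\,dt,\qquad
0<\theta<\pi,\quad h\in\dom(L).
\end{equation}

\begin{lemma}\label{l apriori}
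If $h\in\dom(L)$, then $\int_{-\pi}^{\pi}|h'|\,d\theta\le\sqrt{2\pi}\,\|Lh\|$.
\end{lemma}

\begin{proof}
We have $\int_t^\pi r\,d\theta=1/w(t)$. So \eqref{e basic} and Fubini's
theorem give $\int_0^\pi|h'|\le\int_0^\pi|Lh|$. Add the same inequality
for $Rh$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Let $W(\theta)=\int_0^\theta w\,dt$. Define the bounded function $g$ by
$g=w/W(\pi/2)$ on $(0,\pi/2)$ and $g=0$ elsewhere.

\begin{lemma}\label{l key}
If $u\in\dom(L)$ and $Lu=\la u$ for some $\la\in\mathbb C$, then
\begin{equation}\label{e key}
|u(0)|^2\le|(u,g)|^2+|(u,Rg)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $u$ by $Ru$ changes the sign of $\la$ and does not affect
\eqref{e key}, so we may assume that $\Re\la\ge0$. For $0<\theta\le\pi/2$
put $V(\theta)=\int_0^\theta wu\,dt$. Then $V'=wu$, and $u'=\la rV$ by
\eqref{e basic}. Integration of $(u\overline V)'$ gives
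\begin{equation}\label{e green}
u(\theta)\overline{V(\theta)}
=\int_0^\theta w|u|^2\,dt+\la\int_0^\theta r|V|^2\,dt .
\end{equation}
Taking real parts and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e mono}
(|V|^2)'=2w\Re(u\overline V)\ \ge\ 2w\int_0^\theta w|u|^2\,dt
\ \ge\ 2\,\frac{W'}{W}\,|V|^2 .
\end{equation}
Thus $|V|^2/W^2$ is nondecreasing. It tends to $|u(0)|^2$ as $\theta\to0+$,
because $u$ is continuous, and it equals $|(u,g)|^2$ at $\theta=\pi/2$.
\end{proof}

\section{The Riesz basis property}\label{s riesz}

\begin{proposition}\label{p eval}
Let $E$ be the linear span of a complete system of eigenvectors of $L$.
Then there is no constant $C$ such that $|h(0)|\le C\|h\|$ for all $h\in E$.
\end{proposition}

\begin{proof}
The members of the system with eigenvalue $0$ are constants, by Lemma
\ref{l apriori}. All the others lie in $L(E)\subset\one^\perp$. Since $E$ is
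dense, it follows that $\one\in E$ and that $L(E)$ is dense in $\one^\perp$.

Let $f\in C_0^\infty(-\pi,\pi)$ and $f(0)=1$. As $Lf\perp\one$, there are
$h_n\in E$ with $\|Lh_n-Lf\|\to0$. After adding constants we have
$h_n(0)=1$. Lemma \ref{l apriori}, applied to $h_n-f$, shows that $h_n\to f$
uniformly. A constant $C$ as in the statement would therefore satisfy
$1\le C\|f\|$. But $\|f\|$ can be taken arbitrarily small.
\end{proof}

\begin{theorem}\label{t main}
Let $\ep>0$. No system of eigenvectors of $L$ forms a Riesz basis in
$\LL^2(-\pi,\pi)$.
\end{theorem}

\begin{proof}
Assume that $u_n=Se_n$ are eigenvectors of $L$, where $\{e_n\}$ is an
orthonormal basis and $S$, $S^{-1}$ are bounded. By Lemma \ref{l key} and
Parseval's identity,
\[
M^2:=\sum_n|u_n(0)|^2\le\|S^*g\|^2+\|S^*Rg\|^2<\infty .
\]
Hence every finite sum $h=\sum c_nu_n$ satisfies
\[
|h(0)|\le M\Big(\sum|c_n|^2\Big)^{1/2}=M\|S^{-1}h\|\le M\|S^{-1}\|\,\|h\| .
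\]
This contradicts Proposition \ref{p eval}.
\end{proof}

For $0<\ep<2$ this is the theorem of \cite{CKP}.

\begin{corollary}
The operator $L$ is not similar to a normal operator. In particular, $iL$
is not similar to a self-adjoint one.
\end{corollary}

\begin{proof}
By Lemma \ref{l apriori}, the set $\{h\in\dom(L):\|h\|+\|Lh\|\le1\}$ is
bounded in $\Sob_1^1(-\pi,\pi)$, and so is relatively compact in $\LL^2$.
If $L=SNS^{-1}$ with $N$ normal, then $\dom(N)$ with the graph norm is
also compactly embedded in $\LL^2$. By the spectral theorem $N$ has an
orthonormal basis of eigenvectors, which $S$ maps to a Riesz basis of
eigenvectors of $L$.
\end{proof}

\section{Conditional bases}\label{s cond}

To exclude conditional bases we need $\sum|u_n(0)|<\infty$ for normalized
eigenvectors. This follows from a second use of \eqref{e green} and a
rough count of the eigenvalues.

\begin{lemma}\label{l decay}
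For every integer $m\ge0$ there is a constant $C_m$, depending only on $m$
and $\ep$, such that $|\la|^m|u(0)|\le C_m\|u\|$ whenever $Lu=\la u$.
\end{lemma}

\begin{proof}
Again we assume that $\Re\la\ge0$ and work on $(0,\pi/2]$. Write
$If(\theta)=\int_0^\theta f\,dt$. Multiplying \eqref{e green} by
$\overline\la$ and taking real parts, we get
\[
(|u|^2)'=2r\Re(\overline\la\,u\overline V)\ge2|\la|^2\,r\,I(r|V|^2).
\]
By \eqref{e mono}, $|V|^2\ge2I(wI(w|u|^2))$. Therefore
\[
|u|^2\ge|u(0)|^2+|\la|^2K(|u|^2),\qquad\text{where}\quad
Kf:=4\,I\big(rI\big(rI\big(wI(wf)\big)\big)\big).
\]
The linear map $K$ does not depend on $\la$ and preserves order. It takes
bounded positive functions to bounded positive functions, since
$rW\le\theta/(\ep\sin\theta)$ is bounded. By induction,
$|u|^2\ge|\la|^{2m}|u(0)|^2K^m\one$. It remains to integrate over $(0,\pi/2)$.
\end{proof}

The next lemma is Schur's classical inequality for triangular matrices in
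our setting.

\begin{lemma}\label{l count}
If $u_1,\dots,u_N$ are linearly independent eigenvectors of $L$ with nonzero
eigenvalues $\la_1,\dots,\la_N$, then $\sum_{n=1}^N|\la_n|^{-2}\le4\pi^2$.
\end{lemma}

\begin{proof}
The operator $L$ maps the span $F$ of these vectors bijectively onto itself.
Let $e_1,\dots,e_N$ be their Gram--Schmidt orthonormalization, and define
$h_n\in F$ by $Lh_n=e_n$. The matrix of $L|_F$ in this basis is triangular,
so $(h_n,e_n)=1/\la_n$. Every $h\in F$ has mean zero, and hence
$|h(\theta)|\le\sqrt{2\pi}\,\|Lh\|$ by Lemma \ref{l apriori}. For fixed
$\theta$, the choice $h=\sum\overline{h_n(\theta)}\,h_n$ gives
$\sum|h_n(\theta)|^2\le2\pi$. Thus
$\sum|\la_n|^{-2}\le\sum\|h_n\|^2\le4\pi^2$.
\end{proof}

\begin{theorem}\label{t cond}
Let $\{u_n\}$ be a complete system of eigenvectors of $L$ with eigenvalues
$\la_n$, and let $v_n\in\LL^2$ satisfy $(u_n,v_k)=\delta_{nk}$. Then
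\[
\sup_n\frac{\|u_n\|\,\|v_n\|}{(1+|\la_n|)^m}=\infty
\qquad\text{for every } m=0,1,2,\dots
\]
In particular, no system of eigenvectors of $L$, in any order, is a Schauder
basis in $\LL^2(-\pi,\pi)$.
\end{theorem}

\begin{proof}
The $u_n$ are linearly independent, so at most one $\la_n$ is zero. If the
supremum is finite for some $m$, then Lemma \ref{l decay} (with the exponents
$0$ and $m+2$) and Lemma \ref{l count} give
\[
M:=\sum_n\|v_n\|\,|u_n(0)|\le C\sum_n(1+|\la_n|)^{-2}<\infty .
\]
For $h$ in the span of the system we have $h(0)=\sum(h,v_n)u_n(0)$, and so
$|h(0)|\le M\|h\|$. This contradicts Proposition \ref{p eval}. Finally, a
Schauder basis is complete and has a biorthogonal system with
$\sup_n\|u_n\|\,\|v_n\|<\infty$ (see, e.g., \cite[Lemma 3.3.3]{Dbook}).
\end{proof}

\begin{remark}
For $0<\ep<2$ the eigenvalues of $L$ are simple and the eigenvectors are
complete \cite{CKP}; we neither use nor reprove these facts. Together with
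Theorem \ref{t cond} they show that the norms of the spectral projections
of $L$, whose rapid growth was observed numerically in \cite{D07}, admit no
polynomial bound in $|\la_n|$.
\end{remark}

\section{Further discussion}

The restriction $\ep<2$ matters for the spectral theory of $L$
\cite{D07,CKP}, but it played no role above. The special form of the
coefficient is not essential for Theorem \ref{t main} either. Replace
$\ep\sin\theta$, in \eqref{e L} and in $\dom(L)$, by a Lipschitz function
$a$ that is negative on $(-\pi,0)$, positive on $(0,\pi)$ and zero at
$\pm\pi$. The weight $w=\exp\int_{\pi/2}^\theta dt/a$ still increases from
$0$ to $\infty$ on $(0,\pi)$, and \eqref{e basic} holds with $r=1/(aw)$.
The reflection now leads to the operator with coefficient $-a(-\theta)$,
which belongs to the same class. So the proof of Theorem \ref{t main}
remains valid once $Rg$ in \eqref{e key} is replaced by $R\widetilde g$,
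where $\widetilde g$ is constructed from that coefficient. The symmetries
$a(-\theta)=-a(\theta)$ and $a(\theta+\pi)=-a(\theta)$, which are assumed in
\cite{BLM,BMR}, are not required.

\end{document}
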